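# Power savings and sharp hypotheses for quantum ergodicity on large hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the quantum ergodicity theorem of Le Masson and Sahlsten for finite-area hyperbolic surfaces in two ways. First, we prove a large deviation bound: the proportion of eigenfunctions and Eisenstein series that fail to equidistribute is exponentially small in the typical injectivity radius. On a Weil–Petersson random surface of genus $g$ this proportion is at most $g^{-c}$, where earlier bounds saved only a power of $\log g$. This is new for closed surfaces as well. Second, we replace their hypotheses on the systole, the number of cusps and the support of the observable by one condition, which is necessary and sufficient.

## 1. Introduction

Let $X=\Gamma\backslash\mathbb H$ be a connected oriented hyperbolic surface of finite area $V$ with $k\ge0$ cusps. We say that $X$ has *gap* $\kappa\in(0,\frac14]$ if $\Delta\ge\kappa$ on functions of mean zero. Let $X_{\le R}$ be the set where the injectivity radius is at most $R$, and let $X(Y)$ be $X$ with its cusps cut off at height $Y\ge1$. Observables $a$ are real and measurable, and $\bar a=V^{-1}\int_Xa$. Fix a compact interval $I\subset(\frac14,\infty)$ with non-empty interior.

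Let $(\psi_j)$ be any orthonormal eigenbasis of the discrete spectrum, $E_b(\cdot,\frac12+ir)$ the Eisenstein series, and $\varphi$ the scattering determinant. Write $\int_I dr$ for the integral over $r>0$ with $\frac14+r^2\in I$. Put
$$N_I=\#\{j:\lambda_j\in I\},\qquad M_I=\frac1{2\pi}\int_I-\frac{\varphi'}{\varphi}(\tfrac12+ir)\,dr,$$
$$D_I(a)=\sum_{\lambda_j\in I}|\langle a\psi_j,\psi_j\rangle-\bar a|+\frac1{2\pi}\int_I\Big|\sum_b\int_Xa|E_b|^2+\frac{\varphi'}{\varphi}\,\bar a\Big|\,dr .$$
The quantum mean absolute deviation is $\mathrm{Dev}_{X,I}(a)=D_I(a)/(N_I+M_I)$.

### Previous results

Le Masson and Sahlsten [LS2, Theorems 1.1, 1.2] bound $D_I(a)$ and deduce that $\mathrm{Dev}\to0$ along Benjamini–Schramm convergent sequences. They assume a uniform gap, a uniform lower bound on the systole, $k=O(g^\alpha)$ with $\alpha<\frac12$, and observables supported below a fixed height. For random surfaces their rate is $(\log g)^{-1/2}$.

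For closed surfaces, [LS1] gives a quantum variance of order $1/R$, where $R$ is the typical injectivity radius. Later work treats higher dimension and rank [ABL, BMMP], off-diagonal terms [H], potentials [HLMSU] and more general observables [AS]. These are second moment results under uniform discreteness. Such a variance bound limits the proportion of eigenfunctions deviating by more than $\varepsilon$ to $O(\varepsilon^{-2}/R)$, and $R=O(\log V)$.

Stronger estimates are known in other settings:

- for Hecke eigenforms, by work of Nelson (see [LS2, §1.2]);
- for sup norms and eigenvalue counts on random covers, by Kim and Tao [KT];
- for large deviations at high frequency on a fixed manifold, by Anantharaman and Rivière [AR], using semiclassical calculus, which is unavailable at bounded energy.

I know of no earlier large deviation bound in the Benjamini–Schramm regime.

### New results

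Let $(\psi_\omega)_{\omega\in\Omega}$ list the $\psi_j$ and the $E_b(\cdot,\frac12+ir)$, $r>0$, with eigenvalues $\lambda_\omega$. Let $m$ be counting measure on the former and $dr/2\pi$ for each cusp on the latter. Put
$$u_\omega=1_{X(Y)}\psi_\omega,\qquad \mu_\omega(a)=\frac{\langle au_\omega,u_\omega\rangle}{\|u_\omega\|^2},\qquad d\mathfrak n=\|u_\omega\|^2dm,\qquad \Omega_I=\{\lambda_\omega\in I\}.$$
On a closed surface $\mathfrak n$ counts eigenfunctions. In general $\mathfrak n(\Omega_I)$ approximates $N_I+M_I$ (Lemma 5). The geometry enters through
$$\mathcal S=k\log Y+\sum_{\ell(\gamma)<1}\log\frac1{\ell(\gamma)},\qquad \mathcal E=\operatorname{vol}(X_{\le R})+\mathcal S ,$$
where $\gamma$ runs over primitive closed geodesics and $R\ge3$.

**Theorem 1 (large deviations).** There are $C,c>0$, depending only on $I$ and $\kappa$, with the following property. If $X$ has gap $\kappa$ and $\mathcal E\le e^{-R}V$, then for all $|a|\le1$ and $0<\varepsilon<1$,
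$$\mathfrak n\{\omega\in\Omega_I:|\mu_\omega(a)-\bar a|>\varepsilon\}\le CR^4\,V\exp\Big(-\frac{c\,\varepsilon^2R}{\log^2(2/\varepsilon)}\Big).$$
The same bound holds for $\#\{j:\lambda_j\in I,\ |\langle a\psi_j,\psi_j\rangle-\bar a|>\varepsilon\}$.

**Theorem 2 (variance and mean deviation).** If $X$ has gap $\kappa$ and $|a|\le1$, then for every $\Lambda>0$,
$$\int_{\lambda_\omega\le\Lambda}|\mu_\omega(a)-\bar a|^2\,d\mathfrak n\le C_\Lambda\Big(\frac V{\kappa R}+\mathcal E\Big).$$
If $a$ is supported in $X(Y)$, then $D_I(a)\le C_I\big(V/\sqrt{\kappa R}+\mathcal E\big)$.

**Theorem 3 (sharp criterion).** Let $X_n$ Benjamini–Schramm converge to $\mathbb H$ with a uniform gap, and let $Y_n\ge1$. Then $\mathrm{Dev}_{X_n,I}(a_n)\to0$ for all uniformly bounded $a_n$ supported in $X_n(Y_n)$ if and only if $\mathcal S_n=o(V_n)$.

Benjamini–Schramm convergence already forces $k=o(V)$, so for fixed $Y$ no hypothesis on cusps remains. That short geodesics can obstruct spectral convergence was shown by Gavelli and Kamp [GK].

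**Corollary 4 (power savings).** Fix $\varepsilon>0$ and $\alpha<\frac12$. There is $c>0$ such that the following hold.

1. Let $X\in\mathcal M_{g,k}$ be Weil–Petersson random, with $k=O(g^\alpha)$. With probability $1-O(g^{-c})$, for all $|a|\le1$ and all $Y\le\exp(g^{1/4})$, the $\mathfrak n$-proportion of $\omega\in\Omega_I$ with $|\mu_\omega(a)-\bar a|>\varepsilon$ is $O(g^{-c})$.
2. On $\Gamma(N)\backslash\mathbb H$, for any orthonormal eigenbasis and any $|a|\le1$, at most $O(V^{1-c})$ cusp forms with $\lambda_j\in I$ satisfy $|\langle a\psi_j,\psi_j\rangle-\bar a|>\varepsilon$.

**Comparison with [LS2, Theorem 1.1].** Theorem 2 has no factor $e^{2R}$, no inverse power of the injectivity radius and no $k^2$ term. Its variance bound also covers the spectrum at and below $\frac14$.

The bound in [LS2] has a prefactor $\max(N_I,k)^{1/2}$, which the applications there estimate by $O(V^{1/2})$. Our bound corresponds to $V^{1/2}$, and I do not claim the smaller prefactor. It comes from the inequality $\int\sum_b|\langle AE_b,E_b\rangle|^2dr\lesssim\|A\|_{HS}^2$ in the proof of their Proposition 3.3. The spectral theorem does not give this: for $A$ of rank one it would bound an $L^4$ norm by an $L^2$ norm. Our proofs do not use that step.

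**Method.** For Theorem 1 we multiply the kernel $\cosh^{-s}d(x,y)$ by $e^{z\sigma(x,y)}$, where $\sigma$ is roughly the integral of the observable along the geodesic from $x$ to $y$. For complex $z$, the $L^2$ norm of this kernel is a classical exponential moment. For real $z$, we show that it is, up to bounded factors, the resolvent of an operator that is self-adjoint up to $O(z^2)$. A Bernstein-type interpolation formula combines the two facts.

The phase is modelled on the Rytov approximation in wave propagation. Proposition 6 borrows from Lasota–Yorke inequalities and Ornstein–Zernike equations. The use of classical large deviations follows the spirit of [A, AR]. The proof of Theorem 2 uses the Hilbert–Schmidt strategy of [LS1] on narrow spectral windows, as [BLS] does for graphs.

Constants $C,c$ never depend on $X$, $Y$, $R$ or $a$.

## 2. Spectral preliminaries

We use standard facts from [B, I]. Plancherel's formula states that $\int|\langle f,\psi_\omega\rangle|^2dm=\|f\|^2$ for compactly supported $f\in L^2(X)$. Hence, for a Hilbert–Schmidt operator $B$ and a compactly supported $|\chi|\le1$,
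$$\int\|B\chi\psi_\omega\|^2dm\le\|B\|_{HS}^2.\tag{1}$$

A $\Gamma$-invariant kernel on $\mathbb H\times\mathbb H$ dominated by an integrable radial function defines an operator on $L^2(X)$. By Schur's test, its norm is at most the integral of that function.

Write $\lambda(s)=s(1-s)$. A radial kernel $J$ acts on eigenfunctions of eigenvalue $\lambda(s)$ by the scalar $\hat J(s)=\int_{\mathbb H} J\Phi_s$, where
$$\Phi_s(d)=\frac1\pi\int_0^\pi(\cosh d-\sinh d\cos\theta)^{-s}d\theta .$$
For real $s$ this is convex and symmetric under $s\mapsto1-s$. Also $\cosh d-\sinh d\cos\theta\ge e^d\sin^2(\theta/2)$. Therefore
$$|\Phi_s(d)|\le\Phi_\kappa(d)\le Ce^{-\kappa d}\qquad\text{if }\lambda(s)\ge\kappa,\tag{2}$$
with an absolute constant.

Fix an even $0\le\vartheta\in C_c^\infty(-\frac14,\frac14)$ with integral $1$ and Fourier transform $\hat\vartheta\ge0$. For $\lambda=\frac14+\nu^2$ put
$$h_{t,r}(\lambda)=\hat\vartheta(t(\nu-r))+\hat\vartheta(t(\nu+r)).$$
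This is real for $\lambda\ge0$, and its radial kernel is supported in $d\le t/4$.

By the collar theorem, the standard collars of the primitive geodesics of length $<1$ and the cusp regions $\{y>1\}$ are disjoint. Each has area at least $1$ and lies in $X_{\le1}$, and together they cover $X_{\le1/4}$. In particular there are at most $\operatorname{vol}(X_{\le1})$ of them.

**Lemma 5.** With constants depending on $\Lambda$ or $I$:

(a) $\int_{\lambda_\omega\le\Lambda}(|\psi_\omega(x)|^2+|\nabla\psi_\omega(x)|^2)\,dm\le C\max(1,1/\mathrm{inj}(x))$.

(b) $\int_{\lambda_\omega\le\Lambda}\mu_\omega(X_{\le R})\,d\mathfrak n\le C\mathcal E$, and $\mathfrak n\{\lambda_\omega\le\Lambda\}\le C(V+\mathcal S)$.

(c) $\mathfrak n(\Omega_I)\ge c\operatorname{vol}(X\setminus X_{\le C})$.

(d) $\displaystyle\sum_{\lambda_j\in I}(1-\|u_j\|^2)+\int_I\Big|\sum_b\int_{X(Y)}|E_b|^2+\frac{\varphi'}\varphi\Big|\,dr\le Ck(1+\log Y)$.

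*Proof.* (a) Take a smooth radial bump $A$ of radius $<\frac14$ whose multiplier is at least $\frac12$ on $[0,\Lambda]$. Apply Plancherel to the periodisations of $A(x,\cdot)$ and $\nabla_xA(x,\cdot)$. Their squared norms are at most $C\#\{\gamma:d(x,\gamma x)\le\frac12\}$. These $\gamma$ lie in a cyclic group and number at most $C\max(1,1/\mathrm{inj}(x))$.

(b) Integrate (a). In $X_{\le1/4}$ we have $\mathrm{inj}\asymp1/y$ in a cusp. In a collar $\mathrm{inj}\asymp\ell\cosh u$, and the area element is $\ell\cosh u\,du\,dt$ with $|u|\le\log(C/\ell)$. So these regions contribute $O(\log Y)$ and $O(\log(1/\ell))$ each.

(c) Write $I=[\lambda_-,\lambda_+]$ and take $\frac14+r^2$ in its interior. The function $(\lambda-\lambda_-)(\lambda_+-\lambda)h_{t,r}^2$ is at most $C1_I$ on $[0,\infty)$. For a large fixed $t$, it has positive integral against the Plancherel measure of $\mathbb H$. Apply the pre-trace formula at points with $\mathrm{inj}>t$.

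(d) Put $y_0=1+\sqrt{\lambda_+}$. A non-constant Fourier mode in a cusp decays and solves $f''=(4\pi^2n^2-\lambda/y^2)f$, so $|f|$ decreases for $y\ge y_0$. Hence the mass of the non-constant modes of $\psi_\omega$ above height $1$ is at most $2\int_{1<y<2y_0}|\psi_\omega|^2$. By (a), its integral over $\Omega_I$, summed over cusps, is $O(k)$. This treats the $\psi_j$, which are cusp forms.

For Eisenstein series, combine the same estimate with the Maass–Selberg relation
$$\sum_b\|E_b^Y\|^2=2k\log Y-\varphi'/\varphi+O(k/r),$$
where $E_b^Y$ is $E_b$ with its constant terms removed above height $Y$. ∎

## 3. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** By Lemma 5(b),(d) we may assume $\mathcal E\le V/2$. Let $a_0$ vanish on $X_{\le R}$, and let it equal $a$ minus its mean over $X\setminus X_{\le R}$ elsewhere. Then
$$|\mu_\omega(a)-\bar a|\le|\mu_\omega(a_0)|+2\mu_\omega(X_{\le R})+2\mathcal E/V .$$
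The last two terms are bounded and have $\mathfrak n$-integral $O(\mathcal E)$. By Cauchy–Schwarz and Lemma 5(d), both assertions follow from
$$\int_{\lambda_\omega\le\Lambda}|\mu_\omega(a_0)|^2d\mathfrak n\le CV/(\kappa R).\tag{3}$$

Let $h=h_{R,j/R}$ for an integer $0\le j\le CR$. The sets $\{h\ge\frac12\}$ cover $[0,\Lambda]$, and $j=0$ covers $[0,\frac14]$. The operator $B=h(\Delta)a_0h(\Delta)$ has kernel supported in $X(Y)^2$, and
$$\langle Bu_\omega,u_\omega\rangle=h(\lambda_\omega)^2\mu_\omega(a_0)\|u_\omega\|^2 .$$
Cauchy–Schwarz and (1) give $\int_{h\ge1/2}|\mu_\omega(a_0)|^2d\mathfrak n\le16\|B\|_{HS}^2$.

Let $J$ be the radial kernel of $h^2$, and let $g$ be the inverse Fourier transform of $h^2$ in $\nu$. Then $g$ is even and $|g'|+|g''|\le C/R$. The inversion formula
$$J(d)=-\frac1{\sqrt2\,\pi}\int_d^\infty\frac{g'(u)\,du}{\sqrt{\cosh u-\cosh d}}$$
gives $|J(d)|\le CR^{-1}e^{-d/2}$. On the support of $a_0$, the periodisation of $J$ has at most one non-zero term. Since $a_0$ has mean zero, (2) yields
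$$\|B\|_{HS}^2=\int_X\int_{\mathbb H}a_0(x)a_0(y)J(d(x,y))^2\,dy\,dx\le\frac{C\|a_0\|_2^2}{\kappa R^2}.$$
Summing over $j$ proves (3). ∎

**Proof of Theorem 3.** Lemma 5 with $Y=1$ gives $cV\le N_I+M_I\le C(V+\mathcal S)$ for large $n$. Sufficiency follows from Theorem 2 on letting $n\to\infty$ and then $R\to\infty$.

For necessity, let $a$ be the indicator of $X(Y)\cap X_{\le1}$, so that $\bar a\to0$. On rotation-invariant functions, $\Delta$ is unitarily equivalent to $-\partial_u^2+\frac14$ in a cusp and to $-\partial_u^2+\frac14+\frac14\cosh^{-2}u$ in a collar. The available $u$-intervals have length $\log Y$ and at least $\log(1/\ell)$ respectively.

Let $\lambda=\frac14+r^2$ be the midpoint of $I$. Cut off $e^{iru}$ smoothly on disjoint intervals of a large fixed length, away from the core geodesics. This gives at least $c\mathcal S-C\operatorname{vol}(X_{\le1})$ orthonormal functions $f=af$ with $\|(\Delta-\lambda)f\|\le|I|/4$. Each satisfies $\|1_I(\Delta)f\|^2\ge\frac34$. Dropping the absolute values in $D_I$, we get
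$$D_I(a)\ge\|1_I(\Delta)a\|_{HS}^2-\bar a(N_I+M_I)\ge c\mathcal S-o(V+\mathcal S).$$
So $\mathrm{Dev}\to0$ forces $\mathcal S=o(V)$. ∎

## 4. An equation for twisted kernels

From now on constants may depend on $I$ and $\kappa$. Write $[xy]=\cosh d(x,y)$, and let
$$\mathcal U=\{s:\tfrac25<\operatorname{Re}s<\tfrac32,\ |\operatorname{Im}s|<2\sqrt{\max I}\}.$$
Put
$$H=(1+\Delta)^{-1},\qquad e_s=(1+\lambda(s))^{-1},\qquad L=H-e_s .$$

A *phase* is a smooth function $\sigma:\mathbb H\times\mathbb H\to\mathbb C$, invariant under the diagonal action of $\Gamma$, with
$$\|\sigma\|:=\sup|\sigma(x,x)|+\sup|\nabla_x\sigma|+\sup e^{3d(x,y)/4}|\nabla_x\nabla_y\sigma|<\infty .$$
Then $|\sigma|\le\|\sigma\|(1+d)$. So the kernel
$$K(s,\sigma)(x,y)=[xy]^{-s}e^{\sigma(x,y)}$$
defines a bounded operator on $L^2(X)$ when $\operatorname{Re}s>1+\|\sigma\|$.

**Proposition 6.** There is $\delta\in(0,\frac1{20})$, independent of $X$, with the following property. For $s\in\mathcal U$ and $\|\sigma\|<\delta$ there are uniformly bounded operators $\mathcal C(s,\sigma)$, $\mathcal D(s,\sigma)$ on $L^2(X)$, holomorphic in $(s,\sigma)$, such that $\mathcal C(s,0)=0$ and
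$$(L-\mathcal C)K=\mathcal D\qquad\text{when }\operatorname{Re}s>1+\|\sigma\|.\tag{4}$$

*Proof.* Fix a smooth radial bump $A$ of radius $<1$, so narrow that $\hat A\ne0$ on $\overline{\mathcal U}$. For a function $f$ on $\partial\mathbb H$, let $\|f\|_x$ be its $C^{3/4}$ norm in the visual angle at $x$. Let $\xi_x(y)$ be the endpoint of the ray from $x$ through $y$, and put
$$K_f(x,y)=f(\xi_x(y))K(x,y).$$

*Step 1: moving the base point.* Let $d(x,x')\le\ell$, and write $d=d(x,y)$. Constants in this step depend on $\ell$.

The norms $\|\cdot\|_x$ and $\|\cdot\|_{x'}$ are equivalent, and $\xi_x(y)$, $\xi_{x'}(y)$ are at visual distance $O(e^{-d})$. The law of cosines gives
$$[xy]/[x'y]=P_{x'}(\xi_x(y))+O(e^{-2d}),$$
where $P_{x'}$ is the Poisson kernel normalised at $x$.

The function $y\mapsto\sigma(x',y)-\sigma(x,y)$ is $O(\|\sigma\|)$, with gradient $O(\|\sigma\|e^{-3d/4})$. It therefore has radial limits $\tau_{x'}(\xi)$, approached at that rate. Comparing two rays at angle $\theta$ at radius $\log(1/\theta)$ shows that $\|\tau_{x'}\|_x=O(\|\sigma\|)$.

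Since $|K|\le Ce^{-0.35d}$, these estimates give
$$K_f(x',y)=K_{fP_{x'}^se^{\tau_{x'}}}(x,y)+O(\|f\|_{x'}e^{-1.1d}).\tag{5}$$

*Step 2: splitting a boundary function.* We claim that, for a fixed $\ell$, every $f$ can be written as
$$f=\int_{B(x,\ell)}(\alpha(x')+f_{x'})P_{x'}^s\,dx',\tag{6}$$
with scalars $|\alpha(x')|\le C\|f\|_x$ and functions satisfying $\|f_{x'}\|_{x'}\le v(d(x,x'))\|f\|_x$. Here $v$ is bounded and $\int_{\mathbb H}v\le\frac14$. The decomposition will be linear in $f$, holomorphic in $s$, and equivariant under orientation-preserving isometries.

Use the disc model centred at $x$, and let $f^N$ be the Fejér mean of $f$ of degree $N$. We have
$$\int A(w,x')P_{x'}^s\,dx'=\hat A(s)P_w^s,\qquad \partial_{\bar w}^nP_w(\xi)^s\big|_{w=0}=s(s+1)\cdots(s+n-1)\,\xi^n,$$
and likewise for $\partial_w^n$ and $\xi^{-n}$. Differentiating the first identity thus represents $f^N$ as $\int\alpha(x')P_{x'}^s\,dx'$, with $|\alpha|\le C_N\|f\|_x$.

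The remainder $f-f^N$ has sup norm $O(N^{-3/4}\|f\|_x)$ and $C^{3/4}$ norm at most $2\|f\|_x$. Consider the annulus $\log N\le d(x,x')\le\log N+1=:\ell$, which has area $\asymp N$. For $x'$ in it, let $\chi_{x'}$ be a fixed bump rescaled to the arc of radius $1/N$ about $\xi_x(x')$. Normalise it by a factor $\asymp1$ so that $\int\chi_{x'}\,dx'=1$. Set
$$f_{x'}=(f-f^N)\chi_{x'}P_{x'}^{-s}$$
in the annulus and $f_{x'}=0$ elsewhere. Then (6) holds.

On the arc, $P_{x'}\asymp N$ and $|\partial_\xi\log P_{x'}|\le CN$. The visual angle at $x'$ has derivative $P_{x'}$ with respect to the visual angle at $x$. Hence
$$\|f_{x'}\|_{x'}\le CN^{-3/4-2/5}\|f\|_x,$$
with $C$ independent of $N$. So $\int v\le CN^{-3/20}$, which is at most $\frac14$ for a large fixed $N$.

*Step 3: iteration.* Put $\tilde f_{x'}=(\alpha(x')+f_{x'})e^{-\tau_{x'}}-\alpha(x')$. For small $\delta$ we have $\|\tilde f_{x'}\|_{x'}\le\tilde v(d(x,x'))\|f\|_x$, where $\tilde v=v+C\delta1_{[0,\ell]}$ has integral at most $\frac12$. By (5) and (6),
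$$K_f(x,y)=\int\alpha(x')K(x',y)\,dx'+\int K_{\tilde f_{x'}}(x',y)\,dx'+O(\|f\|_xe^{-1.1d}).$$
Apply this identity repeatedly to its own middle term. After $n$ steps that term is $O(2^{-n}\|f\|_x)$, because $K$ is bounded. In the limit,
$$K_f(x,y)=\int C_f(x,x')K(x',y)\,dx'+D_f(x,y).\tag{7}$$
Both $C_f$ and $D_f$ are dominated by $C\|f\|_x\sum_{n\ge0}\tilde v^{*n}*e^{-1.1d}$, an integrable radial function.

*Step 4: conclusion.* Let $J$ be a smooth radial kernel of radius $<1$. Since $\int J(x,x')P_{x'}^s\,dx'=\hat J(s)$, formula (5) gives
$$(J-\hat J(s))K=K_f+O(e^{-1.1d}),\qquad f=\int J(x,x')P_{x'}^s(e^{\tau_{x'}}-1)\,dx'.$$
By (7), $(J-\hat J(s))K=\mathcal C_JK+\mathcal D_J$. The kernels $\mathcal C_J,\mathcal D_J$ are $\Gamma$-invariant, pointwise holomorphic in $(s,\sigma)$, and dominated by a fixed integrable radial function. They therefore define bounded holomorphic families of operators, and $\mathcal C_J=0$ when $\sigma=0$.

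Apply this to $A$ and to $A'=(1+\Delta)A$. The identity
$$L=\frac{e_s}{\hat A(s)}\Big[(A-\hat A(s))-H(A'-\hat{A'}(s))\Big]$$
then gives (4). ∎

Write $K_s=K(s,0)$. Replace $\sigma$ by $z\sigma$ and denote $z$-derivatives at $0$ by dots. Then (4) gives
$$L\dot K=\dot{\mathcal C}K_s+\dot{\mathcal D}\qquad(\operatorname{Re}s>1).\tag{8}$$
Call $\sigma$ *centred* if $\int_X\int_{\mathbb H}[xy]^{-t}\sigma\,dy\,dx=0$ for all $t>1$.

**Lemma 7 (exponential moments).** Suppose $X$ has gap $\kappa$, and let $\sigma$ be real and centred with $\|\sigma\|\le\theta$, where $0<\theta\le c$. For $C\theta^2\le\eta\le\frac14$,
$$\int_X\int_{\mathbb H}[xy]^{-1-\eta}e^{\sigma}\,dy\,dx\le CV/\eta .$$

*Proof.* Let $s=1+\eta$, so that $e_s\ge1+\eta$ and $K_s1=2\pi/\eta$. Cauchy's estimates give $\dot{\mathcal C},\dot{\mathcal D}=O(\theta)$ and $\mathcal C=\dot{\mathcal C}+O(\theta^2)$. Centring gives $\langle L\dot K1,1\rangle=0$, so by (8), $\langle\dot{\mathcal C}1,1\rangle=O(\eta\theta V)$.

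If $f_0$ is the mean-zero part of $f$, the gap now gives
$$\operatorname{Re}\langle(\mathcal C-L)f,f\rangle\ge(\eta-C\eta\theta-C\theta^2)\|f\|^2+c\|f_0\|^2-C\theta\|f_0\|\|f\|\ge\tfrac\eta2\|f\|^2 .$$
Thus $\|(L-\mathcal C)^{-1}\|\le2/\eta$.

The same holds for every larger $\eta\le\frac14$. So $\langle(L-\mathcal C)^{-1}\mathcal D1,1\rangle$ continues $\int_X\int_{\mathbb H}[xy]^{-s}e^\sigma$ holomorphically along $[1+\eta,\frac54]$. Landau's theorem states that the Laplace transform of a positive measure is singular at its abscissa of convergence. Hence the integral converges at $1+\eta$ and equals the continuation, which is $O(V/\eta)$. ∎

## 5. Large deviations for operators

Fix $r>0$ with $\frac14+r^2\in I$, and let $s_0=\frac12+ir$. All constants are uniform in $r$. Put
$$p_s(t)=(t-\lambda(2s))(t-\lambda(2-2s)),\qquad p(t)=p_{s_0}(t)=(t-4r^2)^2+4r^2 .$$
The polynomial $p_s$ has real coefficients when $\operatorname{Re}s=\frac12$. For an invariant kernel $Z$, write $\|Z\|_{(2)}^2=\int_X\int_{\mathbb H}|Z|^2$.

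**Proposition 8.** Suppose $X$ has gap $\kappa$. Let $\phi$ be real of mean zero, with $|\phi|,|\Delta\phi|,|\Delta^2\phi|\le1$. Let $T^{-1/2}\le\theta\le c$, and let $\Pi$ be the spectral projection onto $\{|H-e_{s_0}|\le T^{-3}\}$. There is an invariant kernel $Z$, supported in $d\le CT$, such that
$$\|\Pi\,(p(\Delta)\phi-Z)\,\Pi\|\le C\theta,\qquad\|Z\|_{(2)}\le C\sqrt V e^{-\theta^2T},\qquad\|Z\|\le e^{CT}.$$
Here the function $p(\Delta)\phi$ acts by multiplication.

*Proof.* The symbol $\mathcal O$ denotes any uniformly bounded holomorphic family of operators on $\mathcal U_r=\{s\in\mathcal U:|\operatorname{Im}s-r|<3r/4\}$. We use the elementary identities
$$\Delta_w[xw]=-2[xw],\qquad\nabla_w[xw]\cdot\nabla_w[yw]=[xw][yw]-[xy].\tag{9}$$

*Step 1: the untwisted kernel.* By (9), $(\Delta-\lambda(s))K_s=s(s+1)K_{s+2}$. Thus $LK_s=-e_ss(s+1)HK_{s+2}$. This is a bounded function of $\Delta$, holomorphic near the point $\lambda(s)$. Integrating $K_{s+2}$ against $(\operatorname{Im}w)^s$ in the upper half-plane shows that its value at that point is
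$$\beta_s=-e_s\,2^{s+1}\sqrt\pi\,\Gamma(s+\tfrac12)/\Gamma(s)\ne0 .$$
Taking a divided difference gives
$$K_s=\beta_sL^{-1}+\mathcal O\qquad(\operatorname{Re}s>1).\tag{10}$$

*Step 2: the phase.* Define
$$b_s=\frac{2s^2}{\beta_s}(\Delta-\lambda(2-2s))\phi,\qquad q=\frac{[xy]}{[xw][yw]},\qquad\sigma_s(x,y)=\int_{\mathbb H}q^{s+1}b_s(w)\,dw .$$
In Fermi coordinates $(t,u)$ about the geodesic through $x$ and $y$,
$$q=\frac{1+\tanh t\tanh(d-t)}{\cosh^2u},\qquad dw=\cosh u\,du\,dt .$$
So $q\le2$ and $\int q\,dw\le C(1+d)$.

By (9), $|\nabla_x\log q|^2\le2[yw]/([xw][xy])$, and symmetrically in $y$. Hence $|\nabla_x\log q|\,|\nabla_y\log q|\le2/[xy]$. Also $\nabla_x\nabla_y\log q=\nabla_x\nabla_y\log[xy]=O(1/[xy])$. It follows that
$$|\nabla_x\nabla_y\sigma_s|\le C(1+d)e^{-d}.$$
Both $\sigma_s$ and $\nabla_x\sigma_s$ are bounded on the diagonal, and integrating the last estimate in $y$ bounds $\nabla_x\sigma_s$ everywhere. So $\sigma_s$ is a bounded holomorphic family of phases.

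It is centred, because $\int[xy]^{-t}\sigma_s\,dy$ is an integrable radial kernel applied to the mean-zero function $b_s$.

From now on $K=K(s,z\sigma_s)$ with $|z|\le c$, and $a_s=p_s(\Delta)\phi$.

*Step 3: a normal form.* By (9),
$$(\Delta_w-\lambda(2s))([xw][yw])^{-s}=\Big(\frac{s(s+1)}{[xw]^2}+\frac{s(s+1)}{[yw]^2}+2s^2q\Big)([xw][yw])^{-s}.$$
Integrate against $b_s(w)$ for $\operatorname{Re}s>1$. Since $\dot K=[xy]^{-s}\sigma_s$, we obtain
$$\dot K=\beta_s^{-1}K_sa_sK_s-\frac{s+1}{2s}(K_{s+2}b_sK_s+K_sb_sK_{s+2}).$$
By (10), this becomes
$$\dot K=\beta_sL^{-1}a_sL^{-1}+L^{-1}\mathcal O+\mathcal OL^{-1}.\tag{11}$$

Insert (10) and (11) into (8), and multiply on the right by $L$. This gives
$$\dot{\mathcal C}=a_s+B_1L+LB_2,$$
with $B_1,B_2$ of type $\mathcal O$. By analytic continuation the identity holds on all of $\mathcal U_r$. Consequently
$$Q:=(1-zB_1)^{-1}(L-\mathcal C)(1-zB_2)^{-1}=H-e_s-za_s+O(|z|^2).$$

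Let $z$ be real and $\operatorname{Re}s\ge\frac12$. Then $\operatorname{Im}e_s\ge c(\operatorname{Re}s-\frac12)$ and $|\operatorname{Im}a_s|\le C(\operatorname{Re}s-\frac12)$. So, for small $z$,
$$-\operatorname{Im}Q\ge c(\operatorname{Re}s-\tfrac12-C_0z^2).$$
Where the right side is positive, $G=Q^{-1}$ is holomorphic in $s$, and
$$\operatorname{Im}G\ge0,\qquad\|G\|\le C(\operatorname{Re}s-\tfrac12-C_0z^2)^{-1}.\tag{12}$$
On $\operatorname{Re}s=\frac54$, equation (4) gives $K=U_1GU_2$. Here $U_1=(1-zB_2)^{-1}$ and $U_2=(1-zB_1)^{-1}\mathcal D$ are of type $\mathcal O$.

*Step 4: the propagator and its derivative.* Let $\ell_\alpha$ be the upward segment $\operatorname{Re}s=\alpha$, $|\operatorname{Im}s-r|\le r/2$. Define
$$g(s)=\exp\big(T(e^{2\pi(s-s_0)/r}-1)\big),\qquad W(z)=\frac1{2\pi i}\int_{\ell_{5/4}}g(s)K(s,z\sigma_s)\,ds .$$
Then $W$ is holomorphic in $z$. We have $|g|\le1$ for $\operatorname{Re}s\le\frac12$, and $|g|\le e^{CT(\operatorname{Re}s-1/2)}$ otherwise. On the lines $\operatorname{Im}s=r\pm r/2$ we have $|g|\le e^{-T}$. So moving the segment costs $O(1)$ whenever the factor multiplying $g$ is $O(T^2)$ on those lines.

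Use (11) to move the integral for $W'(0)$ to $\ell_{1/2+1/T}$. There $g=O(1)$ and $\|L^{-1}\|\le CT$, and
$$L^{-1}\Pi=(e_{s_0}-e_s)^{-1}\Pi+O(1/T).$$
Hence
$$\Pi\dot K\Pi=\frac{\beta_s\,\Pi a_s\Pi}{(e_{s_0}-e_s)^2}+\frac{\mathcal O}{e_{s_0}-e_s}+O(1).$$
Move the two meromorphic terms to $\ell_{0.45}$, crossing only the pole $s_0$. Since $g(s_0)=1$ and $g'(s_0)=2\pi T/r$, we find
$$\Pi W'(0)\Pi=c_0T\,\Pi a_{s_0}\Pi+O(1),\qquad|c_0|\asymp1.\tag{13}$$

*Step 5: real $z$.* We claim that
$$\|W(z)\|\le Ce^{CTz^2}\qquad(z\in\mathbb R,\ |z|\le c).\tag{14}$$
It matters that no power of $T$ appears in front. Move the integral of $gU_1GU_2$ to $\ell_\alpha$, where $\alpha=\frac12+C_0z^2+1/T$. There $|g|\le Ce^{CTz^2}$. Split $G=G^*+2i\operatorname{Im}G$.

On $\ell_\alpha$ we have $G(s)^*=G(2\alpha-\bar s)^*$, which extends holomorphically to the left. Moving this part to $\ell_{0.45}$ shows that it contributes $O(1)$.

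For the other part, integrate $\big((2r/3)^2+(s-\alpha-ir)^2\big)G(s)$ with respect to $t$ along $s=\alpha+it$, $|t-r|\le2r/3$. The weight is non-negative there and vanishes at the endpoints. By (12), deforming the path to $\operatorname{Re}s=\frac54$ shows that the integral is $O(1)$. Taking imaginary parts gives
$$0\le\int_{|t-r|\le r/2}\operatorname{Im}G(\alpha+it)\,dt\le C .$$
By positivity and Cauchy–Schwarz, the integral of $g\operatorname{Im}G$ over any subsegment of $\ell_\alpha$ has norm at most $Ce^{CTz^2}$. The factors $U_1,U_2$ have bounded derivatives on $\ell_\alpha$, so integration by parts proves (14).

*Step 6: complex $z$.* On $\ell_{5/4}$ we have $|gK|\le Ce^{CT-1.2d}$. Let $W_0(z)$ be the kernel of $W(z)$ restricted to $d\le C_1T$. For $C_1$ large, Schur's test gives $\|W-W_0\|\le C$.

For fixed $x,y$, deform the path to $\ell_{1/2}$ together with two horizontal segments. On the new path $|g|\le1$ and $\operatorname{Re}s\ge\frac12$, so
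$$|W_0(z)(x,y)|^2\le C\int[xy]^{-1}e^{2\operatorname{Re}(z\sigma_s(x,y))}\,|ds| .$$
In particular this kernel is bounded, and so $\|W_0\|\le e^{CT}$. Apply Lemma 7 to $2\operatorname{Re}(z\sigma_s)$ with $\eta=C|z|^2+1/T$. Since $[xy]^\eta\le e^{\eta C_1T}$ on the support of $W_0$, we get
$$\|W_0(z)\|_{(2)}\le C\sqrt{TV}\,e^{CT|z|^2}.\tag{15}$$

*Step 7: interpolation.* Fix $M\ge1$ exceeding by $1$ the constants in the exponents of (14) and (15). Increase $\theta$ by a factor of at most $2$ so that $2MT\theta^2\in\pi\mathbb Z$. Put
$$\nu=2MT\theta,\qquad F(z)=\frac{e^{-MTz^2}}{z^2\cos\nu z}.$$
On the circle $|z|=\theta$ we have $|\cos\nu z|\ge ce^{\nu|\operatorname{Im}z|}$ and $2MT(\operatorname{Im}z)^2\le\nu|\operatorname{Im}z|$. Hence $|F|\le C\theta^{-2}e^{-MT\theta^2}$ there.

The residue of $FW$ at $0$ is $W'(0)$. The other poles inside the circle are real points $z_n=(n+\frac12)\pi/\nu$. By (14), their residues have total norm at most $C\sum_n(\nu z_n^2)^{-1}\le C\nu$. Therefore
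$$W'(0)=\frac1{2\pi i}\oint_{|z|=\theta}FW\,dz+O(T\theta).$$
Replacing $W$ by $W_0$ in the integral costs $O(1/\theta)=O(T\theta)$. Set
$$Z=\frac1{2\pi i\,c_0T}\oint_{|z|=\theta}FW_0\,dz .$$
The first assertion follows from (13). The second follows from (15) and $\theta\sqrt T\ge1$. The third follows from $\|W_0\|\le e^{CT}$. ∎

## 6. Proof of Theorem 1

Let $T=R/C_2$. Choose $C_2$ so large that the kernels $Z$ of Proposition 8 are supported in $d<R$ and satisfy
$$(1+\|Z\|)\,T^3e^{-R/2}\le e^{-T}.\tag{16}$$
Let $T^{-1/2}\le\theta\le c$. Cover $\Omega_I$ by $O(T^3)$ windows of the form $|(1+\lambda_\omega)^{-1}-e_{s_0}|\le T^{-3}/2$. Let $\mathcal F$ be a measurable subset of one window, with
$$n:=\mathfrak n(\mathcal F)\ge TVe^{-2\theta^2T}.\tag{17}$$
Put
$$f=\frac Vn\int_{\mathcal F}|u_\omega|^2\,dm-1 .$$
Then $f\ge-1$ and $f$ has mean zero. We will show that
$$V^{-1}\int_X|f|\le C\theta\log(1/\theta).\tag{18}$$

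*Step 1: testing against $p(\Delta)\phi$.* Mollify the indicator of $\{\mathrm{inj}>2\}$ to get a cutoff $\chi$ with bounded derivatives, equal to $0$ on $X_{\le1}$ and to $1$ outside $X_{\le3}$. Put $v_\omega=\Pi\chi\psi_\omega$. For $\omega\in\mathcal F$, the spectral theorem gives
$$\|(1-\Pi)\chi\psi_\omega\|\le2T^3\|[\Delta,\chi]\psi_\omega\| .$$
So by Lemma 5(a),(b),
$$\int_{\mathcal F}\big(\|u_\omega-v_\omega\|^2+\|1_{X_{\le R}}v_\omega\|^2\big)\,dm\le CT^6\mathcal E\le C\theta^2n.\tag{19}$$
In particular $\int_{\mathcal F}\|v_\omega\|^2dm\le Cn$.

Take $\phi$ and $Z$ as in Proposition 8. Balls of radius $R$ centred outside $X_{\le R}$ are embedded, so $\|1_{X\setminus X_{\le R}}Z\|_{HS}\le\|Z\|_{(2)}$. Split the inner product over $X_{\le R}$ and its complement. By (1), (19), (16) and (17),
$$\int_{\mathcal F}|\langle Zv_\omega,v_\omega\rangle|\,dm\le C\sqrt n\,\big(\|Z\|_{(2)}+\|Z\|T^3\sqrt{\mathcal E}\big)\le C\sqrt{nV}e^{-\theta^2T}\le C\theta n .$$
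Together with Proposition 8 and (19), this gives
$$\int_{\mathcal F}|\langle(p(\Delta)\phi)u_\omega,u_\omega\rangle|\,dm\le C\theta n.$$
Rescaling, we obtain for real $\phi$ of mean zero
$$V^{-1}\Big|\int f\,p(\Delta)\phi\Big|\le C\theta\,\big(\|\phi\|_\infty+\|\Delta\phi\|_\infty+\|p(\Delta)\phi\|_\infty\big).\tag{20}$$

In the next two steps, $b$ is any real function of mean zero with $|b|\le1$.

*Step 2: $f$ is bounded up to a small error.* Take
$$\phi=\int_0^{\pi/2r}e^{4r^2u}\,\frac{\sin2ru}{2r}\,e^{-u\Delta}b\,du .$$
Integration by parts shows that $\phi$ and $\Delta\phi$ are $O(1)$, and that
$$p(\Delta)\phi=\mathcal Mb,\qquad \mathcal M=1+e^{2\pi r}e^{-\pi\Delta/2r}.$$
Since $\mathcal Mf$ has mean zero, (20) gives $\int|\mathcal Mf|\le C\theta V$. The heat kernel is positive and $f\ge-1$, so $\mathcal Mf\ge f-e^{2\pi r}$. With $f_2=(f-e^{2\pi r})_+$, we therefore have
$$f=f_1+f_2,\qquad|f_1|\le C,\qquad\int|f_2|\le C\theta V.\tag{21}$$

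*Step 3: inverting $p(\Delta)$.* Let $\mathcal G_s$ be the resolvent kernel of $\mathbb H$ at $\lambda(s)$. For $s=1\pm2ir$ it has a logarithmic singularity at $d=0$, and it and its derivatives are $O(e^{-d})$ for $d\ge1$. The real kernel
$$J=\frac{\mathcal G_{1-2ir}-\mathcal G_{1+2ir}}{4ir}$$
is a fundamental solution of $p(\Delta)$. Cut it off smoothly between radii $t\ge1$ and $t+1$ to get $J_t$. Then $\|J_t\|_1+\|\Delta J_t\|_1\le Ct$, and
$$p(\Delta)(J_t*b)=b+\rho_t*b,$$
where $\rho_t=O(e^{-t})$ is supported in $t\le d\le t+1$. Thus $|\rho_t*b|\le C$, and by (2), $\|\rho_t*b\|_2\le Ce^{-\kappa t}\sqrt V$. Now (20) with $\phi=J_t*b$, together with (21), gives
$$V^{-1}\Big|\int fb\Big|\le C(t\theta+e^{-\kappa t}).$$
Taking $t=\kappa^{-1}\log(1/\theta)$ proves (18).

*Step 4: counting.* Take $\theta=c\varepsilon/\log(2/\varepsilon)$, with $c$ so small that the right side of (18) is less than $\varepsilon$. If $\theta<T^{-1/2}$, the theorem is trivial, since $\mathfrak n(\Omega_I)+N_I\le CV$ by Lemma 5.

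Otherwise, let $\mathcal F$ consist of the $\omega$ in one window with $\mu_\omega(a)-\bar a>\varepsilon$. If $n>0$, then
$$V^{-1}\int fa=n^{-1}\int_{\mathcal F}(\mu_\omega(a)-\bar a)\,d\mathfrak n>\varepsilon .$$
This contradicts (18), so (17) must fail. The same holds for $-a$. Summing over windows bounds the exceptional measure by $CT^4Ve^{-2\theta^2T}$, which is the first assertion.

Finally, by Lemma 5(d), all but $C\mathcal E/\varepsilon\le C\sqrt R\,e^{-R}V$ of the $\psi_j$ with $\lambda_j\in I$ have $\|u_j\|^2\ge1-\varepsilon/4$. For these, $|\mu_j(a)-\langle a\psi_j,\psi_j\rangle|\le\varepsilon/2$. The second assertion follows from the first, applied with $\varepsilon/2$. ∎

## 7. Proof of Corollary 4

(1) Results of Mirzakhani, Monk and Hide, assembled in [LS2, Theorem 1.7], show that with probability $1-O(g^{-c})$:

- $X$ has a gap depending only on $\alpha$;
- its systole is at least $g^{-1/24}$;
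- $\operatorname{vol}(X_{\le R})\le g^{-1/3}V$ for $R=\frac16\log g$.

On this event $\mathcal E\le C(g^{2/3}\log g+g^{3/4})\le e^{-R}V$ for large $g$. Apply Theorem 1 and Lemma 5(c).

(2) Selberg's theorem gives the gap $\frac3{16}$. Take $Y=1$. All closed geodesics have length greater than $1$, so $\mathcal S=0$.

Let $x=h\cdot i$, with $h\in\mathrm{SL}_2(\mathbb R)$, be a point of height $y$ in the standard fundamental domain of $\mathrm{SL}_2(\mathbb Z)$. A non-trivial $\gamma\in\Gamma(N)$ equals $1+NB$ with $B\ne0$ integral. In the Frobenius norm,
$$\sqrt{2\cosh d(x,\gamma x)}=\|h^{-1}\gamma h\|\ge cN/y-\sqrt2 .$$
So $\mathrm{inj}(x)\le R$ forces $y\ge cNe^{-R}$. Since $\Gamma(N)$ is normal, $\operatorname{vol}(X_{\le R})\le Ce^RV/N$. Theorem 1 therefore applies with $R=\frac13\log N$ for large $N$, and $V\asymp N^3$. ∎
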